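\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage{url}

\newcommand{\emp}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}

\title{Primitive words in bounded regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be the set of primitive words. D\"om\"osi, Horv\'ath, Ito, K\'aszonyi and Katsura conjectured that $Q\cap(ab^*)^n$ is context-free for every $n$. We prove the conjecture. More generally, we show that $Q\cap R$ is context-free for every bounded regular language $R$. The core of the proof is the fact that primitivity of a list of integers can always be certified by comparisons that neither share an entry nor cross.
\end{abstract}

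\section{Introduction}

The word $abb\cdot ab\cdot ab\cdot ab\cdot ab\cdot ab$ is primitive. Write it as $ab^{x_0}\cdots ab^{x_5}$. It is not a square because $x_0\neq x_3$, and it is not a cube because $x_0\neq x_2$. A pushdown automaton cannot check both reasons, since either comparison uses up $x_0$. It can, however, check the inequality $x_0+x_5\neq x_2+x_3$, which rules out squares and cubes at once. We show that some such replacement exists for any number of exponents and for any primitive choice of their values.

The question comes from a well-known problem of D\"om\"osi, Horv\'ath and Ito \cite{DHI}, who conjectured that the set $Q$ of all primitive words over an alphabet with at least two letters is not context-free. Petersen \cite{Petersen} proved that $Q$ has no unambiguous grammar, but $Q$ satisfies the usual iteration lemmas \cite{DHIKK1}. The standard next step is to intersect $Q$ with a regular language, and preferably with a bounded one, since bounded context-free languages are completely characterized \cite{Ginsburg}. D\"om\"osi, Horv\'ath, Ito, K\'aszonyi and Katsura \cite{DHIKK1,DHIKK2} examined the languages $Q\cap(ab^*)^n$ in the early 1990s. They found them to be context-free when $n$ is a product of two prime powers, and conjectured that the same holds for all $n$. K\'aszonyi and Katsura \cite{KK1} proved this for products of three prime powers. Further cases are known, for example those where the reciprocals of the prime divisors of $n$ sum to less than $4/5$; see \cite{KK2}, the survey \cite{Lischke} and the monograph \cite{DI}. To our knowledge, all earlier results restrict the prime divisors of $n$.

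We prove the conjecture for every $n$, and extend it from $(ab^*)^n$ to all bounded regular languages. Consequently, no intersection with such a language can show that $Q$ is not context-free.

This extension adapts the method used by Holub, Ra\v ska and Starosta \cite{HRS} for binary codes that do not preserve primitivity. Its first ingredient, which they trace to Lentin and Sch\"utzenberger \cite{LS}, is to lay a factorization of an imprimitive word over its own shift by the primitive root. The second is gluing, which changes the factors so that the question about a word becomes a question about a simpler list. These two ideas reduce an arbitrary bounded regular language to lists of exponents. For such lists we study the comparisons made by an automaton: a comparison and its shifted copy with different outcomes refute the shift.

Non-crossing comparisons, and alternating sums such as the one in the opening example, belong to the earlier work \cite{DHIKK2,KK1}. The new part is an induction on the symmetries of the pattern of rises and falls of the exponents. Primes that are not symmetries of the pattern are refuted by short comparisons. The remaining primes are left to the induction, and the symmetry itself supplies enough copies of the short comparisons to keep one copy out of the way.

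\section{Basic facts and notation}\label{sec:notation}

A nonempty word, or a nonempty list, is \emph{primitive} if it is not a power of a shorter one. The words $pq$ and $qp$ are \emph{conjugate}, and conjugation preserves primitivity. A language is \emph{bounded} if it is contained in $u_1^*\cdots u_k^*$ for some words $u_1,\dots,u_k$. The known results that we use are stated in Appendix~\ref{sec:appendix}.

The letter $p$ denotes a prime from now on, and $\nu(h)$ is the number of prime divisors of $h$. The entries of a list $x=(x_0,\dots,x_{n-1})$ are indexed by $\Z_n$. For $p\mid n$, the list is \emph{$p$-symmetric} if $x_{i+n/p}=x_i$ for all $i$. Thus a list is primitive if and only if it is not $p$-symmetric for any $p\mid n$. For $V\subseteq\N^n$ we put
\[
L(V)=\{a_0^{x_0}b_0\,a_1^{x_1}b_1\cdots a_{n-1}^{x_{n-1}}b_{n-1}\mid x\in V\},
\]
where the $a_i$ and $b_i$ are $2n$ distinct letters.

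We call the elements of $\Z_n$ \emph{positions} and place them, in their natural order, on a circle of circumference $n$. For $d\mid n$, the subgroup of $\Z_n$ of order $d$ is denoted by $H_d$. Its cosets are regular $d$-gons. Two disjoint sets of positions \emph{cross} if there are $i,k$ in one of them and $j,l$ in the other which appear on the circle in the order $i,j,k,l$.

\section{Main theorem}

\begin{theorem}\label{th:main}
If $R$ is a bounded regular language, then $Q\cap R$ is context-free. In particular, $Q\cap(ab^*)^n$ is context-free for every $n\geq1$.
\end{theorem}

\begin{proof}
Call a regular language $R$ \emph{good} if $Q\cap R$ is context-free. Context-free languages are closed under union, under intersection with regular languages, and under taking all conjugates. Hence a regular language is good if there are finitely many good languages such that each of its words is conjugate with a word in one of them. Finite languages are good. By Theorem~\ref{th:GS}, it is therefore enough to consider products
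\begin{equation}\label{eq:product}
R=u_0^*v_0\,u_1^*v_1\cdots u_{n-1}^*v_{n-1}
\end{equation}
with nonempty words $u_i$. We read them cyclically, with indices in $\Z_n$, and use induction on the number $n$ of stars. A product without stars is a single word.

Replacing each $u_i$ with its primitive root enlarges $R$, so we may assume that the $u_i$ are primitive. Fix a representative of each conjugacy class. If $u_i=fg$ and $gf$ is its representative, then $u_i^*=\{\emp\}\cup f(gf)^*g$. The first alternative removes a star. In the second, $f$ and $g$ can be absorbed into $v_{i-1}$ and $v_i$. So we may assume that
\begin{enumerate}[(R1)]
\item the words $u_i$ are primitive, and any two of them that are conjugate are equal.
\end{enumerate}
Suppose that $u_i=u_{i+1}$ and $v_i\in u_i^*$. If $n=1$, then $Q\cap R$ is finite. If $n\geq2$, then $u_i^*v_iu_{i+1}^*\subseteq u_i^*$ removes a star. So we may also assume that
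\begin{enumerate}[(R1)]\setcounter{enumi}{1}
\item there is no $i$ with $u_i=u_{i+1}$ and $v_i\in u_i^*$.
\end{enumerate}

Under these assumptions, Lemma~\ref{lem:gluing} provides a number $T$ and words $w_i$ for which
\[
z(x)=u_0^{x_0}w_0\cdots u_{n-1}^{x_{n-1}}w_{n-1}
\]
has two properties. First, every word of \eqref{eq:product} with all exponents at least $2T$ is conjugate with some $z(x)$. Second, $z(x)$ is primitive if and only if the list of triples $(u_i,x_i,w_i)$ is primitive.

The words of \eqref{eq:product} with an exponent less than $2T$ are covered by finitely many products with $n-1$ stars. It remains to see that $R'=\{z(x)\mid x\in\N^n\}$ is good. Let $h$ be the product of those $p\mid n$ for which the list of pairs $(u_i,w_i)$ is $p$-symmetric. Then $z(x)$ is primitive if and only if $x$ is not $p$-symmetric for any $p\mid h$. Therefore $Q\cap R'$ is the image, under $a_i\mapsto u_i$ and $b_i\mapsto w_i$, of the language in Theorem~\ref{th:lists} below. \qed
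\end{proof}

\begin{theorem}\label{th:lists}
Let $h$ be a squarefree divisor of $n$, and let $V_h$ be the set of all $x\in\N^n$ that are not $p$-symmetric for any $p\mid h$. Then $L(V_h)$ is context-free.
\end{theorem}

Most of the paper is devoted to Theorem~\ref{th:lists}. Section~\ref{sec:tests} introduces the tests that an automaton will perform, and deals with one and two primes. Section~\ref{sec:sparse} contains a combinatorial fact about primitive cyclic words, which is used in Section~\ref{sec:induction} to handle any number of primes. Lemma~\ref{lem:gluing} is proved in Section~\ref{sec:gluing}.

\section{Tests and the main idea}\label{sec:tests}

\begin{definition}
A \emph{condition} on $x\in\N^n$ with nonempty \emph{support} $B\subseteq\Z_n$ is a statement of one of the following forms:
\begin{itemize}
\item $\sum_{i\in B}c_ix_i\diamond0$, where $c_i\in\{-1,1\}$ and $\diamond$ is one of $<$, $=$, $>$, $\neq$;
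\item $\abs{x_j-x_i}\neq\abs{x_l-x_k}$, where $B=\{i,j,k,l\}$ has four elements and $\{i,j\}$ does not cross $\{k,l\}$.
\end{itemize}
A \emph{test} is a set of conditions whose supports are pairwise disjoint and do not cross. The \emph{support} of the test is the union of these supports, and its size is the \emph{weight} of the test. A list \emph{passes} the test if it satisfies all the conditions. The test \emph{excludes} $p$ if no $p$-symmetric list passes it.
\end{definition}

Note that there are only finitely many tests for a given $n$.

\begin{lemma}\label{lem:cf}
If $V$ is the set of lists passing a test, then $L(V)$ is context-free.
\end{lemma}
\begin{proof}
Consider first a single condition with support $B$. Let $L_B$ consist of the products of $a_i^{x_i}b_i$ over $i\in B$, in increasing order, whose exponents satisfy the condition. For the first form, $L_B$ is accepted by an automaton that keeps the sum in a counter. The second form is a finite disjunction of statements which, after renaming, read $0\leq x_j-x_i<x_l-x_k$. If $e_i$ denotes the $i$th unit vector, the solutions form the linear set
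\[
e_l+\N e_l+\N(e_i+e_j)+\N(e_j+e_l)+\N(e_k+e_l).
\]
Its periods are stratified, since $\{i,j\}$ does not cross $\{k,l\}$ and $\{j,l\}$ shares an element with both. Hence $L_B$ is context-free by Theorem~\ref{th:Ginsburg}, the letters $b_i$ being inserted by a finite transducer.

Now consider a test. Add each unused position $i$ as a singleton block with the language $a_i^*b_i$. We obtain a partition of $\{0,\dots,n-1\}$ into blocks that do not cross. A block $B$ minimizing $\max B-\min B$ consists of consecutive positions. Delete it and renumber. By induction on the number of blocks, the language defined by the remaining blocks is context-free. We recover $L(V)$ by substituting $b_iL_B$ for $b_i$, where $i$ is the position preceding $B$, or by concatenating with $L_B$ on the left if $B$ starts at $0$. \qed
\end{proof}

\textbf{The main idea} is to compare a test with its shift. Suppose that a test prescribes the sign of $x_j-x_i$, and a different sign of $x_{j+d}-x_{i+d}$ for some $d\in H_p$. The shift of a $p$-symmetric list by $d$ would carry one comparison to the other, so the test excludes $p$. Unlike the direct comparison of $x_i$ with $x_{i+d}$, these two comparisons can be very short, and short comparisons are unlikely to cross anything. To make use of this we have to control the weight. Put
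\[
\kappa(0)=0,\qquad\kappa(1)=2,\qquad\kappa(2)=4,\qquad\kappa(r)=2^r+4\quad\text{for } r\geq3.
\]

\begin{theorem}\label{th:tests}
Let $h$ be a squarefree divisor of $n$. Every $x\in V_h$ passes a test of weight at most $\kappa(\nu(h))$ that excludes all $p\mid h$.
\end{theorem}

Theorem~\ref{th:lists} follows at once. Indeed, $V_h$ is then the union, over the finitely many tests that exclude all $p\mid h$, of the sets of lists passing them, and Lemma~\ref{lem:cf} applies.

One type of test is available for any number of primes. For a position $v$, let
\[
\Delta_hx(v)=\sum_{J}(-1)^{\abs J}\,x_{v+\sum_{p\in J}n/p}\,,
\]
where $J$ runs over all sets of prime divisors of $h$. The $2^{\nu(h)}$ positions involved are distinct. If $x$ is $p$-symmetric for some $p\mid h$, then the terms cancel in pairs. Hence the single condition $\Delta_hx(v)\neq0$ excludes all $p\mid h$. We call it a \emph{box test}.

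The empty test proves Theorem~\ref{th:tests} for $h=1$. A box test proves it for $h=p$, since $\Delta_px(v)=x_v-x_{v+n/p}$ is nonzero for some $v$. Context-freeness for two primes is known, but we need the following more precise form.

\begin{lemma}\label{lem:two}
Theorem~\ref{th:tests} holds if $\nu(h)=2$. Moreover, for $h=6$ the test can be chosen so that its support contains two positions $v$ and $v+n/2$ with $x_v\neq x_{v+n/2}$.
\end{lemma}
\begin{proof}
Let $h=pq$ with primes $p<q$. We have
\[
\Delta_{h}x(v)=\Delta_px(v)-\Delta_px(v+n/q).
\]
If this is nonzero for some $v$, we use the box test. One of the two terms on the right is then nonzero, which gives the additional claim.

Otherwise $\Delta_px$ is invariant under $H_q$. Choose $v$ and $w$ with $\Delta_px(v)\neq0$ and $\Delta_qx(w)\neq0$. Let $I$ be the open arc from $w+n/q$ to $w+n-n/p$. If $I$ contains a position $v'$ with $\Delta_px(v')\neq0$, then the closed arcs $[w,w+n/q]$ and $[v',v'+n/p]$ are disjoint, and the conditions
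\[
x_w\neq x_{w+n/q},\qquad x_{v'}\neq x_{v'+n/p}
\]
form the required test. The length of $I$ is $n(1-1/p-1/q)$. For $q\geq5$ this exceeds $n/q$, so $I$ meets $v+H_q$ and we are done.

Let $h=6$. Since $\Delta_2x$ changes sign under the shift by $n/2$, it is nonzero on the whole of $v+H_6$. The arc $I$ has length $n/6$ and its ends lie in $w+H_6$. So it meets $v+H_6$ unless $v\in w+H_6$. In that last case, put $y_i=x_{w+in/6}$ and $\delta_i=y_{i+1}-y_i$ for $i\in\Z_6$. We have $y_i-y_{i+3}=(-1)^ic$ with $c\neq0$, hence $\delta_i\neq\delta_{i+3}$ for all $i$. If $\delta_i=-\delta_{i+3}$ held for all $i$, then $y_i+y_{i+3}$ would be constant, and so $y_0=y_2$, contrary to the choice of $w$. Therefore
\[
\abs{y_{i+1}-y_i}\neq\abs{y_{i+4}-y_{i+3}}
\]
for some $i$. This condition is the required test, because $\delta_{i+3}=\delta_i$ in a $2$-symmetric list and $\delta_{i+3}=-\delta_i$ in a $3$-symmetric one. The additional claim holds since $y_i\neq y_{i+3}$. \qed
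\end{proof}

\section{Sparse sets of witnesses}\label{sec:sparse}

Our short comparisons will be sides of a regular polygon. Two consecutive sides share a vertex, so they cannot both appear in a test. This leads to the following notions.

\begin{definition}
Let $m$ be squarefree and let $s$ be a map defined on $\Z_m$.
\begin{itemize}
\item For $p\mid m$, a \emph{$p$-witness} of $s$ is a pair $\{i,j\}$ with $i\equiv j\pmod{m/p}$ and $s(i)\neq s(j)$.
\item The \emph{neighbors} of $i$ are $i-1$ and $i+1$. A subset of $\Z_m$ is \emph{sparse} if no two of its elements are neighbors.
\item The \emph{symmetry order} of $s$ is the number of translations of $\Z_m$ that preserve $s$.
\end{itemize}
\end{definition}

The map $s$ has a $p$-witness if and only if $p$ does not divide its symmetry order. In particular, $s$ is primitive as a list if and only if it has a $p$-witness for all $p\mid m$.

\begin{theorem}\label{th:sparse}
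Let $m\notin\{1,2,3,6\}$ be squarefree, and let $s$ be a primitive map on $\Z_m$. Then some sparse set contains a $p$-witness for each $p\mid m$.
\end{theorem}

We first treat the primes of a suitable proper subgroup.

\begin{lemma}\label{lem:odd}
Let $m$ be squarefree, let $s$ be a primitive map on $\Z_m$, and let $g$ be an odd divisor of $m$ with $m/g\geq3$. Then some sparse set with at most $2\nu(g)$ elements contains a $p$-witness for each $p\mid g$.
\end{lemma}
\begin{proof}
We use induction on $g$, taking the empty set for $g=1$. Let $g>1$, let $G$ be the subgroup of order $g$, and choose a coset $\Gamma$ of $G$ on which $s$ is not constant. Let $K\leq G$ consist of the translations that preserve the restriction of $s$ to $\Gamma$. Its order $g'$ is less than $g$. Write $G=K\oplus L$.

For each $p\mid g/g'$, the coset $\Gamma$ contains a $p$-witness, and this witness lies in one coset of $L$. Translating by $K$, we find a $p$-witness in each of the $g'$ cosets of $L$ contained in $\Gamma$.

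Let $E'$ be the set given by induction for $g'$. Since $\Gamma$ is a residue class modulo $m/g\geq3$, it is sparse, and each element of $E'$ has at most one neighbor in $\Gamma$. As $g'$ is odd, we have $\abs{E'}\leq2\nu(g')<g'$. So one of the $g'$ cosets contains no neighbor of $E'$. Add to $E'$ one $p$-witness from this coset for each $p\mid g/g'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sparse}]
Let $q$ be the largest prime divisor of $m$, so $q\geq5$, and write $m=\ell q$. Identify $\Z_m$ with $\Z_\ell\times\Z_q$ by the Chinese remainder theorem. The neighbors of $(a,c)$ are then $(a-1,c-1)$ and $(a+1,c+1)$. We call $\Z_\ell\times\{c\}$ the \emph{column} $c$, and put $s_c(a)=s(a,c)$. A $q$-witness has the form $\{(a,c),(a,c')\}$. A witness for any other prime lies in one column.

Call columns $c$ and $c'$ \emph{distant} if $c-c'\notin\{-1,0,1\}$. Since $c$ and $c+2$ are distant, any two columns are joined by a chain of distant ones. We claim that there are distant columns $c$ and $c'$ such that $s_c\neq s_{c'}$ and, if $\ell>1$, the column $c$ contains a witness for the least prime divisor $p_0$ of $\ell$. Indeed, if only some of the columns contain a $p_0$-witness, we take distant columns of which $c$ does and $c'$ does not. Otherwise it is enough to note that the maps $s_c$ are not all equal.

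Let $K\leq\Z_\ell$ consist of the translations that preserve both $s_c$ and $s_{c'}$, and let $g=\abs K$. If $\ell>1$, then $p_0\nmid g$. In any case $g$ is odd. The union of the columns $c$ and $c'$ is sparse, and it contains a $p$-witness $W_p$ for each $p\mid m/g$. The $g$ translates of $W_p$ by $K$ are $p$-witnesses in the same union. They are pairwise disjoint, because $p\nmid g$.

Let $E'$ be the set given by Lemma~\ref{lem:odd} for $g$. Call a translate of $W_p$ \emph{free} if it contains no neighbor of $E'$. If every $W_p$ has a free translate, then these translates together with $E'$ form the required set. The set $E'$ has at most $4\nu(g)$ neighbors, and $4\nu(g)<g$ for every odd squarefree $g\neq3$. So only the case $g=3$ remains.

In this case $p_0=2$, and $E'=\{(e,d),(e',d)\}$ is a $3$-witness, with $e-e'\in K$. It has two neighbors in each of the columns $d-1$ and $d+1$, and no others. Hence $W_p$ has a free translate for each $p\neq q$. Suppose that $W_q=\{(a,c),(a,c')\}$ has none. Then its three translates contain neighbors of $E'$ in both columns. Thus $\{c,c'\}=\{d-1,d+1\}$, and $a+K$ contains both $e-1$ and $e+1$. It follows that $2\in K$, so $\ell/3$ divides $2$. Since $\ell$ is even, $m=6q$.

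The column $d$ is the only one adjacent to both $c$ and $c'$. If another column contains a $3$-witness, we use that witness as $E'$, and the previous paragraph gives all the free translates. Otherwise write $c=d-\eta$ with $\eta=\pm1$, and put $d'=d+2\eta$. This column is distant from both $d$ and $c$. We have $s_{d'}(e)=s_{d'}(e')$ but $s_d(e)\neq s_d(e')$, so we may assume that $s_d(e)\neq s_{d'}(e)$. Take $W_2$ in the column $c$. Then $E'$, the element $(e,d')$ and a free translate of $W_2$ form a sparse set containing witnesses for $3$, $q$ and $2$. \qed
\end{proof}

\section{Three or more primes}\label{sec:induction}

In this section we complete the proof of Theorem~\ref{th:tests} by induction on $r=\nu(h)$. Let $r\geq3$ and $x\in V_h$. Note that $x\in V_g$ for every $g\mid h$. We shall use two inequalities, both immediate from the definition of $\kappa$:
\begin{align}
\kappa(r')+4(r-r')&\leq\kappa(r)&&\text{for } 0\leq r'<r,\label{eq:weight}\\
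2\big(\kappa(\nu(g))+2\big)&<30\cdot7^{\nu(g)-3}\leq g&&\text{for squarefree $g$ with }\nu(g)\geq3.\label{eq:large}
\end{align}

Choose a coset $o+H_h$ on which $x$ is not constant. For $i\in\Z_h$, the \emph{vertex} $i$ is the position $o+in/h$, and $y_i$ is the entry of $x$ at this position. The \emph{side} $i$ is the closed arc of length $n/h$ from the vertex $i$ to the vertex $i+1$. Define
\[
s(i)=\sgn(y_{i+1}-y_i),\qquad i\in\Z_h.
\]
Since $y$ is not constant, $s$ takes both values $1$ and $-1$.

Let $\T$ be a test passed by $x$, and let $E\subseteq\Z_h$ be a sparse set of sides that avoid the support of $\T$. The sides in $E$ are disjoint arcs. Hence adding to $\T$, for each $i\in E$, the condition prescribing the sign $s(i)$ on the side $i$ yields again a test passed by $x$. If $E$ contains a $p$-witness of $s$, then the new test excludes $p$ by the main idea.

We proceed in three steps. The first one finds such sets $E$, and the other two distinguish cases according to the symmetry order of $s$.

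\subsubsection{Making room for the sides.}
The following lemma allows $s$ to deviate from a symmetric pattern on the sides that have to be avoided anyway.

\begin{lemma}\label{lem:room}
Let $X$ be a set of at most $k$ positions. Let $t$ be a map on $\Z_h$ that agrees with $s$ on all sides avoiding $X$, let $g<h$ be its symmetry order, and put $m=h/g$. Assume one of the following:
\begin{enumerate}[(a)]
\item $g\geq2$ and $2k<g$;
\item $g\geq2$, $m=3$ and $3k<2g$;
\item $m\notin\{2,3,6\}$ and $k<g$.
\end{enumerate}
Then there is a sparse set of at most $2\nu(m)$ sides that avoid $X$, which contains a $p$-witness of $s$ for each $p\mid m$.
\end{lemma}
\begin{proof}
Identify $\Z_h$ with $\Z_m\times\Z_g$. Then $t(i,c)=\bar t(i)$ for a primitive map $\bar t$ on $\Z_m$. A set $E\subseteq\Z_m$ has $g$ disjoint \emph{lifts} $E\times\{c\}$. A lift of a $p$-witness of $\bar t$ is a $p$-witness of $t$, and also of $s$ if it avoids $X$. If $g\geq2$, then every lift is sparse. Finally, each position lies on one side or on two consecutive sides.

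In case (a), at most $2k$ sides meet $X$, so some lift of the whole of $\Z_m$ avoids $X$.

In case (b), the map $\bar t$ has two distinct $3$-witnesses $\{i,j\}$ and $\{i,j'\}$, which have $2g$ lifts in total. A side with first coordinate $i$ belongs to two of these lifts, and any other side to one. Consecutive sides have different first coordinates. Hence each position meets at most three of the lifts, and some lift avoids $X$.

In case (c), let $E$ be the set given by Theorem~\ref{th:sparse} for $\bar t$. Then $E\times\Z_g$ is sparse, so each position lies on at most one of its sides. Hence some lift of $E$ avoids $X$.

In each case we keep only one witness for each prime. \qed
\end{proof}

Suppose that the lemma applies with a set $X$ containing the support of a test given by induction for $g$. Adding the sides to that test excludes all $p\mid h$, and the weight is at most $\kappa(\nu(g))+4\nu(m)\leq\kappa(r)$ by \eqref{eq:weight}. The induction step is then complete.

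\subsubsection{The core case.}
Assume that the symmetry order $g$ of $s$ is not $2$. We have $g<h$, since $s$ is not constant. Take $t=s$, let $X$ be the support of a test for $g$, and let $k=\kappa(\nu(g))$.

If $g\in\{1,3,6\}$, then $k$ is $0$, $2$ or $4$ respectively, so $k<g$. Also $m\notin\{2,3,6\}$, because $h$ has a prime divisor greater than $3$. Thus (c) holds.

In all other cases (a) holds. For a prime $g\geq5$ we have $2k=4$. For a product $g\geq10$ of two primes we have $2k=8$. For more primes we use \eqref{eq:large}.

\subsubsection{Symmetry order two.}
Assume now that the symmetry order of $s$ is $2$. The test for $g=2$ is a diameter, and it may meet both copies of an essential side. We show that $s$ is then close to a more symmetric pattern.

Let $m=h/2$ and write $s(i)=\bar s(i\bmod m)$. Choose $D=\{v,v+n/2\}$ with $x_v\neq x_{v+n/2}$. If $6\mid h$, we first fix a test $\T_6$ as in Lemma~\ref{lem:two}, and choose $D$ inside its support. The sides that meet $D$ are exactly those whose residue modulo $m$ lies in a certain set $B\subseteq\Z_m$. This set has two elements if $v$ is a vertex, and one otherwise.

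Suppose that $\bar s$ has a $p$-witness disjoint from $B$ for each $p\mid m$. Since $m$ is odd, these witnesses can be lifted to the sides with even indices, which form a sparse set. The lifted sides avoid $D$. Together with the condition $x_v\neq x_{v+n/2}$, they give a test of weight at most $2+4(r-1)\leq\kappa(r)$ that excludes all $p\mid h$.

Otherwise there is $p\mid m$ such that every $p$-witness of $\bar s$ meets $B$. Then $\bar s$ can be made $p$-symmetric by changing its values on $B$ only. Let $t$ be the corresponding map on $\Z_h$. It agrees with $s$ on all sides avoiding $D$, and its symmetry order $g$ is a multiple of $2p$.

\medskip
\noindent\emph{Case 1}: $t$ is not constant.\\
Then $g<h$. Take a test for $g$ given by induction, namely $\T_6$ if $g=6$, and let $X$ be the union of its support and $D$. Note that $h/g$ is odd. We check the assumptions of Lemma~\ref{lem:room}.
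\begin{itemize}
\item If $g=6$, then $\abs X\leq4$ by the choice of $D$, and $h/g$ is coprime to $6$. Thus (c) holds.
\item If $g=10$, then $\abs X\leq6$. Thus (b) holds if $h/g=3$, and (c) holds otherwise.
\item If $g\geq14$ is a product of two primes, then $\abs X\leq6$ and (a) holds.
\item If $\nu(g)\geq3$, then (a) holds by \eqref{eq:large}.
\end{itemize}

\noindent\emph{Case 2}: $t$ is a nonzero constant.\\
The open arc from $v$ to $v+n/2$ contains at least $m-1$ consecutive vertices, which we may number $0,\dots,m-2$. The sides between them avoid $D$, so $y_0,\dots,y_{m-2}$ is strictly monotone. Let $p_0<\dots<p_{r-2}$ be the prime divisors of $m$, and consider the conditions
\[
y_j\neq y_{j+h/p_j},\qquad 0\leq j\leq r-2.
\]
The numbers $h/p_j$ are even and strictly decreasing, so $j+h/p_j$ is strictly decreasing too. Also $h/p_0\leq h/3\leq m-2$, because $h\geq30$. The supports of the conditions are therefore strictly nested pairs within the open arc, and $x$ satisfies all the conditions. The $j$th one excludes $p_j$. Adding $x_v\neq x_{v+n/2}$, we obtain the required test, of weight $2r\leq\kappa(r)$.

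\medskip
\noindent\emph{Case 3}: $t$ is identically zero.\\
Since $\bar s$ takes both values $1$ and $-1$, the set $B$ has two elements. So $v$ is a vertex, say the vertex $0$. We have
\[
y_1=\dots=y_{m-1},\qquad y_{m+1}=\dots=y_{h-1},\qquad y_0\neq y_m.
\]
Let $\zeta=e^{2\pi\mathrm i/h}$ and $\hat y=\sum_{j\in\Z_h}y_j\zeta^j$. The real parts of $\zeta^j$ sum to zero over $0<j<m$, and also over $m<j<h$. Hence the real part of $\hat y$ is $y_0-y_m\neq0$. It follows that
\[
\sum_{j\in\Z_h}\Delta_hx(v+jn/h)\,\zeta^j=\hat y\,\prod_{p\mid h}\big(1-\zeta^{-h/p}\big)\neq0.
\]
Thus $x$ passes a box test, whose weight is $2^r\leq\kappa(r)$.

\medskip
This proves Theorem~\ref{th:tests}, and with it Theorem~\ref{th:lists}.

\section{From lists to words by gluing}\label{sec:gluing}

It remains to prove the lemma used in Theorem~\ref{th:main}. In the product \eqref{eq:product}, a power of $u_i$ may continue into the neighboring factors, so the shift by a primitive root need not respect the factorization. We repair this by gluing a suitable number of copies of $u_i$ and $u_{i+1}$ to $v_i$.

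\begin{lemma}\label{lem:gluing}
Let the words $u_i,v_i$, $i\in\Z_n$, satisfy {\rm(R1)} and {\rm(R2)}. Then there are a number $T$ and words $w_i$ such that the words $z(x)=u_0^{x_0}w_0\cdots u_{n-1}^{x_{n-1}}w_{n-1}$, $x\in\N^n$, have the following properties:
\begin{itemize}
\item if all $e_i\geq2T$, then $u_0^{e_0}v_0\cdots u_{n-1}^{e_{n-1}}v_{n-1}$ is conjugate with some $z(x)$;
\item $z(x)$ is primitive if and only if the list of triples $(u_i,x_i,w_i)$ is primitive.
\end{itemize}
\end{lemma}
\begin{proof}
The infinite words $v_iu_{i+1}u_{i+1}\cdots$ and $u_iu_i\cdots$ are different. Otherwise Lemma~\ref{lem:sync} and (R1) would give $u_i=u_{i+1}$ and $v_i\in u_i^*$, contrary to (R2). So there is a largest $\alpha_i$ such that $u_i^{\alpha_i}$ is a prefix of $v_iu_{i+1}u_{i+1}\cdots$. Symmetrically, there is a largest $\beta_i$ such that $u_i^{\beta_i}$ is a suffix of $\cdots u_{i-1}u_{i-1}v_{i-1}$. Let $\lambda$ be the maximum of all the numbers $\abs{u_i}$, $\abs{v_i}$, $\alpha_i+1$ and $\beta_i+1$. Put
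\[
T=3\lambda^2,\qquad w_i=u_i^{T-\alpha_i}\,v_i\,u_{i+1}^{T-\beta_{i+1}}.
\]
Then $z(x)$ is conjugate with $u_0^{e_0}v_0\cdots u_{n-1}^{e_{n-1}}v_{n-1}$, where $e_i=x_i+2T-\alpha_i-\beta_i$. This gives the first property. It is also clear that $z(x)$ is imprimitive if the list of triples is.

For the converse, consider the two-sided infinite word $W=\cdots z(x)z(x)\cdots$. It has a factorization into the words $u_i^{x_i}$ and $w_i$, where $i$ now runs over $\Z$ and the data are repeated with period $n$. We call the occurrence of $u_i^{x_i}$ the \emph{$i$th core}. A core may be empty, but the starting points of the cores strictly increase with $i$, since the $w_i$ are nonempty. We show that the cores can be recognized in $W$ without knowing the factorization.

A \emph{run} is an occurrence of $u^e$ in $W$, with $u\in\{u_0,\dots,u_{n-1}\}$ and $e\geq2T$, that is neither preceded nor followed by $u$. The $i$th core is followed by $u_i^T$ but not by $u_i^{T+1}$. This follows from the definition of $\alpha_i$, since
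\[
\abs{u_i^{\alpha_i+1}}\leq\lambda^2\leq\abs{v_iu_{i+1}^{T-\beta_{i+1}}}.
\]
The same holds on the left. So the $i$th core is obtained from a run $u_i^{x_i+2T}$ by removing $T$ copies of $u_i$ at each end.

There are no other runs. Indeed, $W$ consists of the powers $u_i^{e_i}$, each of length at least $2\lambda$, separated by the words $v_i$, each of length at most $\lambda$. A run $u^e$ has length at least $5\lambda$, so it overlaps one of the powers $u_i^{e_i}$ in at least $2\lambda$ letters. By Lemma~\ref{lem:sync} and (R1), we have $u=u_i$, and the copies of $u$ in the two powers are aligned. Hence the run is the one around the $i$th core.

Now let $z(x)$ be imprimitive, with primitive root of length $d<\abs{z(x)}$. The shift by $d$ preserves $W$. It therefore permutes the runs, keeping the word $u$ and the exponent of each. So it permutes the cores and preserves their order. That is, it maps the $i$th core to the $(i+j)$th for some fixed $j$. The shift by $\abs{z(x)}$ corresponds to $i\mapsto i+n$, hence $0<j<n$. The words between consecutive cores are preserved too, and we obtain $(u_{i+j},x_{i+j},w_{i+j})=(u_i,x_i,w_i)$ for all $i$. Thus the list of triples is imprimitive. \qed
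\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\section{Additional notes}

Theorem~\ref{th:main} does not decide whether $Q$ itself is context-free. The grammar obtained for $Q\cap(ab^*)^n$ depends on $n$, because it locates the support of a test by counting letters $a$ in its finite control.

What the theorem does show is where a proof of the opposite cannot be found. A regular language is either bounded or of exponential growth \cite{SYZS}. Hence a regular language $R$ for which $Q\cap R$ is not context-free, if there is one, has exponential growth.

\begin{thebibliography}{99}

\bibitem{DHI}
P.~D\"om\"osi, S.~Horv\'ath, and M.~Ito.
\newblock Formal languages and primitive words.
\newblock {\em Publ. Math. Debrecen}, 42:315--321, 1993.

\bibitem{DHIKK1}
P.~D\"om\"osi, S.~Horv\'ath, M.~Ito, L.~K\'aszonyi, and M.~Katsura.
\newblock Formal languages consisting of primitive words.
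\newblock In {\em Fundamentals of Computation Theory (FCT 1993)}, volume 710 of {\em LNCS}, pages 194--203. Springer, 1993.

\bibitem{DHIKK2}
P.~D\"om\"osi, S.~Horv\'ath, M.~Ito, L.~K\'aszonyi, and M.~Katsura.
\newblock Some combinatorial properties of words, and the Chomsky hierarchy.
\newblock In {\em Words, Languages and Combinatorics II}, pages 105--123. World Scientific, 1994.

\bibitem{DI}
P.~D\"om\"osi and M.~Ito.
\newblock {\em Context-Free Languages and Primitive Words}.
\newblock World Scientific, 2015.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
\newblock Uniqueness theorems for periodic functions.
\newblock {\em Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{Ginsburg}
S.~Ginsburg.
\newblock {\em The Mathematical Theory of Context-Free Languages}.
\newblock McGraw-Hill, 1966.

\bibitem{GS}
S.~Ginsburg and E.~H. Spanier.
\newblock Bounded regular sets.
\newblock {\em Proc. Amer. Math. Soc.}, 17:1043--1049, 1966.

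\bibitem{HRS}
\v{S}.~Holub, M.~Ra\v{s}ka, and \v{S}.~Starosta.
\newblock Binary codes that do not preserve primitivity.
\newblock arXiv:2203.11341, 2022.

\bibitem{KK1}
L.~K\'aszonyi and M.~Katsura.
\newblock On the context-freeness of a class of primitive words.
\newblock {\em Publ. Math. Debrecen}, 51:1--11, 1997.

\bibitem{KK2}
L.~K\'aszonyi and M.~Katsura.
\newblock Some new results on the context-freeness of languages $Q\cap(ab^*)^n$.
\newblock {\em Publ. Math. Debrecen}, 54, 1999.

\bibitem{LS}
A.~Lentin and M.-P. Sch\"utzenberger.
\newblock A combinatorial problem in the theory of free monoids.
\newblock In {\em Combinatorial Mathematics and its Applications}, pages 128--144. Univ. North Carolina Press, 1969.

\bibitem{Lischke}
G.~Lischke.
\newblock Primitive words and roots of words.
\newblock arXiv:1104.4427, 2011.

\bibitem{Maslov}
A.~N. Maslov.
\newblock Cyclic shift operation for languages.
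\newblock {\em Problems of Information Transmission}, 9:333--338, 1973.

\bibitem{Petersen}
H.~Petersen.
\newblock On the language of primitive words.
\newblock {\em Theoret. Comput. Sci.}, 161:141--156, 1996.

\bibitem{SYZS}
A.~Szilard, S.~Yu, K.~Zhang, and J.~Shallit.
\newblock Characterizing regular languages with polynomial densities.
\newblock In {\em Mathematical Foundations of Computer Science (MFCS 1992)}, volume 629 of {\em LNCS}, pages 494--503. Springer, 1992.

\end{thebibliography}

\appendix

\section{Background results on words and languages}\label{sec:appendix}

Context-free languages are closed under union, concatenation, substitution of context-free languages for letters, intersection with regular languages, and finite transductions \cite{Ginsburg}. If $L$ is context-free, then so is the set of all conjugates of words of $L$ \cite{Maslov}.

Bounded regular languages have the following description.

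\begin{theorem}[\cite{GS}]\label{th:GS}
A language is bounded and regular if and only if it is a finite union of languages $v_0u_1^*v_1\cdots u_k^*v_k$, where $k\geq0$ and the $u_i$ and $v_i$ are words.
\end{theorem}

A \emph{linear set} is a set $c+\N\pi_1+\dots+\N\pi_t$ with $c,\pi_1,\dots,\pi_t\in\N^k$. Its \emph{periods} $\pi_1,\dots,\pi_t$ are \emph{stratified} if each has at most two nonzero coordinates, and there are no $i_1<i_2<i_3<i_4$ such that one period is nonzero at $i_1$ and $i_3$ and another at $i_2$ and $i_4$. We need only the ``if'' part of the next theorem.

\begin{theorem}[{\cite[Chapter 5]{Ginsburg}}]\label{th:Ginsburg}
Let $a_1,\dots,a_k$ be distinct letters and $V\subseteq\N^k$. The language $\{a_1^{x_1}\cdots a_k^{x_k}\mid x\in V\}$ is context-free if and only if $V$ is a finite union of linear sets with stratified periods.
\end{theorem}

Finally, we use two standard properties of primitive words. The first is a consequence of the theorem of Fine and Wilf \cite{FW}.

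\begin{lemma}\label{lem:sync}
Let $u$ and $u'$ be primitive words.
\begin{itemize}
\item If a power of $u$ and a power of $u'$ have a common factor of length at least $\abs u+\abs{u'}$, then $u$ and $u'$ are conjugate.
\item Every occurrence of $u$ in a power of $u$ is preceded by a number of letters divisible by $\abs u$.
\end{itemize}
\end{lemma}

\end{document}
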